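\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Fock}{\mathcal F}
\newcommand{\UU}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\As}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}

\title[Sharp stability for partial sums of Toeplitz eigenvalues]{The sharp quantitative isoperimetric inequality for partial sums of Toeplitz eigenvalues in the Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every $K\ge1$, balls are the only planar sets of given area that maximize the sum of the first $K$ eigenvalues of the associated Toeplitz operator on the Fock space. No symmetry or regularity is assumed. More precisely, the deficit controls the square of the Fraenkel asymmetry, with an explicit coefficient which is optimal, up to an absolute factor, for every $K$ and every value of the area. As applications, we settle the equality cases for orthonormal systems, Schatten norms and general symbols, and we find the optimal order of the stability constant for the Hilbert--Schmidt norm.
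\end{abstract}

\maketitle

\section{Introduction}

Let $\Fock$ be the Fock space, that is, the Hilbert space of entire functions in $L^2(\C,e^{-\pi|z|^2}dA)$, where $dA$ is the Lebesgue measure. The Toeplitz operator with symbol $\sigma\ge0$ is defined by
\[
\langle T_\sigma F,F\rangle=\int_\C\sigma(z)|F(z)|^2e^{-\pi|z|^2}\,dA(z),\qquad F\in\Fock .
\]
If $\Omega\subset\C$ is measurable, with area $s=|\Omega|\in(0,\infty)$, then $T_\Omega:=T_{\chi_\Omega}$ has trace $s$ and eigenvalues $1>\lambda_1(\Omega)\ge\lambda_2(\Omega)\ge\dots>0$. It is unitarily equivalent to a time-frequency localization operator with Gaussian window (see \cite{Dau,Zhu}). For the ball $\Omega^*$ of area $s$ centered at the origin, the eigenfunctions are the monomials $e_k(z)=(\pi^k/k!)^{1/2}z^k$, $k\geq0$. Setting $p_j(s):=e^{-s}s^j/j!$, the eigenvalue of $e_{k-1}$ is $\lambda_k(\Omega^*)=\sum_{j\ge k}p_j(s)$, and
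\[
G_K(s):=\sum_{k=1}^K\lambda_k(\Omega^*)=K-\sum_{k=0}^{K-1}(K-k)p_k(s).
\]
This paper is concerned with the isoperimetric inequality
\begin{equation}\label{iso}
\sum_{k=1}^K\lambda_k(\Omega)\le G_K(|\Omega|).
\end{equation}

For $K=1$ this is the Faber--Krahn inequality of Nicola and Tilli \cite{NT}, whose stability was established by G\'omez, Guerra, Ramos and Tilli \cite{GGRT}. For general $K$, Nicola, Riccardi and Tilli \cite{NRT} proved \eqref{iso} for \emph{circularly symmetric} sets, with equality only for balls. They conjectured that the symmetry assumption is superfluous and raised the question of a quantitative version. In \cite{NRT2} they proved that maximizers exist among all sets. Abreu \cite{Ab} then deduced \eqref{iso} for arbitrary sets from a majorization theorem of De Palma \cite{DP}. That argument passes through a limit and leaves the equality cases open (see \cite[Remark 1]{Ab}). The uniqueness of the ball is stated as Conjecture 1.2 in \cite{Zh}, where Zhang proves it for the functional $\lambda_1+t\lambda_2$ with small $t>0$.

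We prove this conjecture, in a quantitative form. The distance of $\Omega$ from balls is measured by the \emph{Fraenkel asymmetry}
\[
\As(\Omega):=\min_{w\in\C}\frac{|\Omega\triangle(\Omega^*+w)|}{|\Omega|},
\]
and the relevant coefficient turns out to be
\[
\kappa_K(s):=\frac{s^2p_{K-1}(s)}{K+s}=\frac{s^{K+1}e^{-s}}{(K-1)!\,(K+s)} .
\]

\begin{theorem}[Sum of the first $K$ eigenvalues for arbitrary sets]\label{main}
There is an absolute constant $c>0$ such that, for every $K\ge1$ and every measurable set $\Omega\subset\C$ of area $s\in(0,\infty)$,
\begin{equation}\label{quant}
\sum_{k=1}^K\lambda_k(\Omega)\le G_K(s)-c\,\kappa_K(s)\,\As(\Omega)^2 .
\end{equation}
In particular, equality holds in \eqref{iso} if and only if $\Omega$ is a ball, up to a null set.
\end{theorem}

Both the exponent and the coefficient in \eqref{quant} are optimal.

\begin{proposition}[Optimality]\label{sharp}
There is an absolute constant $C$ such that, for every $K\ge1$ and $s>0$, there are sets $\Omega$ of area $s$, with $\As(\Omega)>0$ arbitrarily small, for which
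\[
\sum_{k=1}^K\lambda_k(\Omega)\ge G_K(s)-C\,\kappa_K(s)\,\As(\Omega)^2 .
\]
\end{proposition}

When $K=1$ the exponent $2$ is due to \cite{GGRT}. To our knowledge, the optimal dependence on $s$ is new even in that case.

Extremal and almost extremal orthonormal systems can also be described. For $w\in\C$ let $\UU_wF(z):=e^{-\pi|w|^2/2+\pi z\overline w}F(z-w)$. This operator is unitary on $\Fock$, and $\UU_wT_\sigma\UU_w^*=T_{\sigma(\cdot-w)}$.

\begin{theorem}[Orthonormal systems]\label{systems}
Let $|\Omega|=s\in(0,\infty)$, let $F_1,\dots,F_K\in\Fock$ be orthonormal, and set
\[
\delta:=G_K(s)-\sum_{k=1}^K\int_\Omega|F_k(z)|^2e^{-\pi|z|^2}\,dA(z)\ge0 .
\]
Let $P$ and $\Pi$ be the orthogonal projections onto the spans of $F_1,\dots,F_K$ and of $e_0,\dots,e_{K-1}$. Then, for some $w\in\C$,
\[
|\Omega\triangle(\Omega^*+w)|+\|P-\UU_w\Pi\,\UU_w^*\|_2\le C(K,s)\sqrt\delta,
\]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Hence $\delta=0$ if and only if, for some $w$, $\Omega=\Omega^*+w$ up to a null set and the $F_k$ span the same space as $\UU_we_0,\dots,\UU_we_{K-1}$.
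\end{theorem}

Here we do not claim an optimal constant $C(K,s)$. For the whole spectrum we obtain the following.

\begin{corollary}[Trace inequalities]\label{traces}
Let $|\Omega|=s\in(0,\infty)$.

{\rm(i)} Let $\Phi:(0,1)\to\R$ be convex and not affine on $(0,\lambda_1(\Omega^*))$, with $\tr\Phi(T_{\Omega^*})$ finite. Then $\tr\Phi(T_\Omega)<\tr\Phi(T_{\Omega^*})$, unless $\Omega$ is a ball up to a null set. Thus balls are the only maximizers of the Schatten $p$-norm for $p>1$, and the only minimizers of the quasinorm for $0<p<1$.

{\rm(ii)} With an absolute constant $c>0$,
\[
\|T_{\Omega^*}\|_2^2-\|T_\Omega\|_2^2\ge c\min\{s^3,\sqrt s\}\,\As(\Omega)^2 .
\]
\end{corollary}

The non-strict Schatten inequalities are in \cite{Ab}. Nicola and Riccardi \cite{NR} proved (ii) with the optimal order $s^3$ for small $s$, but with a coefficient that decays exponentially for large $s$. We will see that the order $\sqrt s$ is optimal.

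Our starting point is a differential inequality, which couples consecutive partial sums as $\Omega$ is dilated. It is a Toeplitz version of the argument of De Palma, Trevisan and Giovannetti \cite{DTG} for the quantum attenuator, on which \cite{DP} is based. We retain a remainder term in this inequality, and show that it controls the distance of the spectral projection from that of a ball. This information is transferred to the set by a maximum principle in the two variables $(K,s)$, applied to a penalized problem. Penalization is a familiar tool in stability questions (see, e.g., \cite{BDV}), but here it requires no regularity theory. The argument is specific to one complex variable.

\section{Partial sums under dilations}

We write $f\lesssim g$ or $f=O(g)$ when $|f|\le Cg$ with an \emph{absolute} constant $C$, and $f\asymp g$ when $f\lesssim g\lesssim f$. Projections are orthogonal, and $hv^*$ denotes the operator $F\mapsto\langle F,v\rangle h$. For a compact operator $T\ge0$, the sum $S_n(T)$ of its $n$ largest eigenvalues is the maximum of $\tr(PT)$ over all projections $P$ of rank $n$.

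For a finite sum $\Gamma=\sum_jF_jF_j^*$ we set $u_\Gamma(z):=\sum_j|F_j(z)|^2e^{-\pi|z|^2}$, so that $\tr(\Gamma T_\sigma)=\int\sigma u_\Gamma\,dA$. This function vanishes at infinity. If $P$ is a projection then $u_P\le1$ and $|\nabla u_P|\le2\sqrt\pi$: this is immediate at the origin, and follows elsewhere by conjugating with $\UU_w$. We will also use the elementary identities
\begin{equation}\label{G}
G_n=\sum_{j\ge0}\min\{n,j\}p_j,\qquad G_n'=\sum_{k<n}p_k,\qquad G_n''=-p_{n-1},\qquad sG_n'=(n+1)G_n-nG_{n+1}.
\end{equation}

Let $aF=\pi^{-1/2}F'$, $a^*F=\pi^{1/2}zF$ and $N=a^*a$. Then $ae_k=\sqrt k\,e_{k-1}$, $Ne_k=ke_k$ and $aa^*=a^*a+1$, and the closed operators $a$, $a^*$ have the same domain. Let $P$ be a projection of rank $n$, whose range $V$ lies in the domain of $N$. With respect to $\Fock=V\oplus V^\perp$ we write
\begin{equation}\label{blocks}
a=\begin{pmatrix}M&Y^*\\X&D\end{pmatrix},\qquad a^*=\begin{pmatrix}M^*&X^*\\Y&D^*\end{pmatrix},
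\end{equation}
where $X,Y:V\to V^\perp$, and only the closed operator $D$ is unbounded. The commutation relation, applied on $V$, gives
\begin{equation}\label{ccr}
MM^*+Y^*Y=M^*M+X^*X+1,\qquad YM-DY=XM^*-D^*X .
\end{equation}
Given a unit vector $g\in V^\perp$, we define the two \emph{defects} of the pair $(P,g)$ as
\[
x:=\|X\|_2^2,\qquad y:=\|(1-gg^*)Y\|_2^2 .
\]
They vanish when $V$ is spanned by $e_0,\dots,e_{n-1}$ and $g=e_n$. Taking the trace in \eqref{ccr},
\begin{equation}\label{flux}
\|Y\|_2^2=n+x .
\end{equation}

\begin{lemma}\label{dil}
Let $\sigma\ge0$ be a nonzero symbol, bounded by a Gaussian. Let $\mu_1\ge\mu_2\ge\dots>0$ be the eigenvalues of $T_\sigma$, with orthonormal eigenfunctions $f_j$, and let $P$ project onto the span of $f_1,\dots,f_n$. Then every $f_j$ is in the domain of $N$ and, if $x,y$ are the defects of $(P,f_{n+1})$,
\[
\frac d{dt}\Big|_{t=1}\tr\big(PT_{\sigma(\cdot/\sqrt t)}\big)\ge(n+1)S_n(T_\sigma)-nS_{n+1}(T_\sigma)+(\mu_n-\mu_{n+1})x+(\mu_{n+1}-\mu_{n+2})y .
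\]
\end{lemma}

\begin{proof}
Write $T=T_\sigma$. The first claim holds because $\mu_j|\langle f_j,e_k\rangle|^2\le\langle Te_k,e_k\rangle$, which decays exponentially in $k$. The trace equals $\int\sigma(z)\,t\,u_P(\sqrt t z)\,dA$, so its derivative at $t=1$ is
\[
\sum_{j\le n}\big(\langle Tf_j,f_j\rangle+\Re\langle TNf_j,f_j\rangle-\langle Ta^*f_j,a^*f_j\rangle\big).
\]
Since $T$ commutes with $P$, this equals
\[
S_n(T)+\tr\big(T(M^*M+X^*X)\big)-\tr\big(T(M^*M+YY^*)\big).
\]
To conclude, observe that $\tr(TX^*X)\ge\mu_nx$ and, by \eqref{flux}, $\tr(TYY^*)\le\mu_{n+1}(n+x-y)+\mu_{n+2}y$.
\end{proof}

The trace norm of $T_\Omega-T_{\Omega'}$ is at most $|\Omega\triangle\Omega'|$, so it is enough to prove \eqref{iso} and \eqref{quant} for bounded sets. In this section and the next we fix a bounded set $\Omega_1$ of area $1$, and we put
\[
\Omega_s:=\sqrt s\,\Omega_1,\qquad\delta_n(s):=G_n(s)-S_n(T_{\Omega_s}),\qquad\eta_n(s):=\frac{\delta_n(s)}{s^2p_{n-1}(s)} .
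\]
The asymmetry $\As:=\As(\Omega_s)$ does not depend on $s$, and \eqref{quant} reads $\eta_K(s)\gtrsim\As^2/(K+s)$. The next lemma includes, for completeness, a short proof of \eqref{iso}.

\begin{lemma}\label{mono}
For all $K\ge1$ and $t>s>0$ we have $\delta_K(s)\ge0$ and
\begin{equation}\label{poisson}
\eta_K(s)\ge\sum_{j\ge0}p_j(t-s)\,\eta_{K+j}(t).
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi_n(t):=\delta_n(t)/t$. Since $S_n(T_{\Omega_t})/t=\max_P\int_{\Omega_1}u_P(\sqrt tz)\,dA$, and likewise for the ball, the $\phi_n$ are bounded and locally Lipschitz, uniformly in $n$. Where $S_n(T_{\Omega_t})$ is differentiable, its derivative can be computed with the optimal $P$ frozen. Hence Lemma \ref{dil} and \eqref{G} give $t\phi_n'\le n(\phi_n-\phi_{n+1})$ almost everywhere. The weights
\[
\pi_n(t):=\binom{n-1}{K-1}\Big(\frac st\Big)^K\Big(1-\frac st\Big)^{n-K}\quad(n\ge K),\qquad\pi_{K-1}:=0,
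\]
have sum $1$ and satisfy $t\pi_n'=(n-1)\pi_{n-1}-n\pi_n$. It follows that $\sum_n\pi_n\phi_n$ is nonincreasing on $[s,\infty)$, so that
\begin{equation}\label{yule}
\phi_K(s)\ge\sum_{n\ge K}\pi_n(t)\phi_n(t).
\end{equation}
This is \eqref{poisson}, because $\pi_n(t)\,t\,p_{n-1}(t)=s\,p_{K-1}(s)\,p_{n-K}(t-s)$.

Finally, $S_n(T_{\Omega_t})\le\min\{n,t\}$, while $G_n(t)\ge\min\{n,t\}-\sqrt t$ by \eqref{G}, since the Poisson law has variance $t$. Thus $\phi_n(t)\ge-t^{-1/2}$, and letting $t\to\infty$ in \eqref{yule} gives $\delta_K(s)\ge0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first define the penalty. For $s>0$ and $w\in\C$, let $\Psi_{s,w}$ be the Toeplitz operator with symbol $e^{-\pi|z-w|^2/s}$, so that
\[
\Psi_{s,w}=\UU_w\,q^{N+1}\,\UU_w^*,\qquad q:=\frac s{s+1}.
\]
For a projection $P$ of rank $n$ we set
\[
J_s(P,w):=H_n(s)-\tr(P\Psi_{s,w})\in[0,n],\qquad H_n(s):=\sum_{k=1}^nq^k=s(1-q^n).
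\]
Like $G_n$, the functions $H_n$ satisfy $sH_n'=(n+1)H_n-nH_{n+1}$.

We need two properties of $J_s$, both proved in the Appendix. The first says that, when $n$ is close to $s$, deficit and penalty together control the asymmetry.

\begin{lemma}\label{plunge}
Let $s$ exceed a suitable absolute constant, and let $|n-s|\le2\sqrt s$. For every set $\Omega$ of area $s$, every projection $P$ of rank $n$ and every $w\in\C$,
\[
s\,\As(\Omega)^2\lesssim G_n(s)-\tr(PT_\Omega)+J_s(P,w).
\]
\end{lemma}

The second says that the defects control both the penalty and its increment when $g$ is added to the range of $P$.

\begin{lemma}\label{rigid}
Let $n\ge2$ and $s/2\le n\le2s$. Let $P$ be a projection of rank $n$ with range in the domain of $N$, let $g$ be a unit vector with $Pg=0$, and let $x,y$ be the defects of $(P,g)$. If $w$ minimizes $J_s(P,\cdot)$, then
\[
J_s(P,w)+n\,\big|q^{n+1}-\langle\Psi_{s,w}g,g\rangle\big|\lesssim x+y .
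\]
\end{lemma}

The core of the proof is the following estimate.

\begin{proposition}\label{core}
There is an absolute constant $L_0$ such that $\eta_n(2L)\gtrsim\As^2/L$ whenever $L\ge L_0$ and $|n-2L|\le L/2$.
\end{proposition}

\begin{proof}
We may assume $\As>0$. Below, $\eps>0$ is a small absolute constant and $L_0$ a large one. For $m\ge1$ and $2L\le s\le L^2/4$, consider the penalized deficit
\[
E_m(s):=\inf_{P,w}\big\{G_m(s)-\tr(PT_{\Omega_s})+\theta_m(s)J_s(P,w)\big\},\qquad\theta_m(s):=\eps\Big(\frac s{2L}-1\Big)p_{m-1}(s),
\]
where $P$ has rank $m$. It is nonnegative by Lemma \ref{mono}, and continuous as the infimum of an equicontinuous family. We compare it with the barrier
\[
B_m(s):=\beta s^2p_{m-1}(s)b_m(s),\qquad b_m(s):=\frac12+\frac{2s-(m-s)^2}{L^2}\le1,\qquad\beta:=\frac{\eps^2\As^2}L .
\]
Since $b_m'+b_{m+1}-b_m=L^{-2}$, a direct computation gives
\begin{equation}\label{barrier}
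sB_m'-(m+1)B_m+mB_{m+1}=\beta s^3p_{m-1}L^{-2}>0 .
\end{equation}
We claim that $E_m\ge B_m$ on $[2L,L^2/4]$ for all $m$. This proves the proposition, because $E_n(2L)=\delta_n(2L)$, and $b_n(2L)\ge1/4$ when $|n-2L|\le L/2$.

\smallskip
\emph{Step 1: a contact point.} Suppose that the claim is false, and let $s$ be the supremum of the points where $E_m<B_m$ for some $m$. By continuity, $s>2L$. Only finitely many $B_m$ take positive values, so $E_n(s)\le B_n(s)$ for some $n$. We abbreviate
\[
\xi:=n-s,\qquad p:=p_{n-1}(s),\qquad\theta:=\theta_n(s)>0 .
\]
From $b_n(s)\ge0$ we get $|\xi|\le L\le s/2$. Moreover,
\begin{equation}\label{alt}
\text{either}\quad|\xi|>2\sqrt s\quad\text{or}\quad s<4L .
\end{equation}
Indeed, otherwise $\eps sp/(4L)\le\theta\le1$, where we used $p\lesssim s^{-1/2}$ and $\sqrt s\le L/2$. Lemma \ref{plunge} then gives $E_n(s)\gtrsim\theta s\As^2\gtrsim\eps s^2p\As^2/L$. For small $\eps$ this contradicts $B_n(s)\le\eps^2s^2p\As^2/L$.

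By \eqref{alt}, $s$ is not the endpoint $L^2/4$. Hence $E_m\ge B_m$ on the nontrivial interval $[s,L^2/4]$ for every $m$, and $E_n(s)=B_n(s)$.

The infimum defining $E_n(s)$ is attained. To see this, we must maximize the continuous function $w\mapsto S_n(T_{\Omega_s}+\theta\Psi_{s,w})$. The operator $T_{\Omega_s}+\theta\Psi_{s,w}$ has the same nonzero eigenvalues as
\[
\begin{pmatrix}T_{\Omega_s}&O_w\\O_w^*&\theta\Psi_{s,w}\end{pmatrix},\qquad O_w:=T_{\Omega_s}^{1/2}(\theta\Psi_{s,w})^{1/2}.
\]
Testing with eigenvectors of the diagonal blocks, we see that our function is everywhere at least $S_n(T_{\Omega_s}\oplus\theta\Psi_{s,0})$. It tends to this value as $|w|\to\infty$, since $\|O_w\|_2^2=\theta\tr(T_{\Omega_s}\Psi_{s,w})\to0$. So it has a maximum point $w$.

Let $\mu_j$, $f_j$ be the eigenvalues and eigenfunctions of $T:=T_{\Omega_s}+\theta\Psi_{s,w}$, and let $P_m$ project onto the span of $f_1,\dots,f_m$. The pair $(P_n,w)$ attains $E_n(s)$; in particular, $w$ minimizes $J_s(P_n,\cdot)$. With all functions evaluated at $s$, put
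\[
J_m:=J_s(P_m,w),\qquad\Lambda_m:=G_m+\theta H_m-S_m(T),\qquad\rho_m:=\Lambda_m+(\theta_m-\theta)J_m-B_m .
\]
Since $\Lambda_m=G_m-\tr(P_mT_{\Omega_s})+\theta J_m$, we have $\rho_m\ge E_m-B_m\ge0$ and $\rho_n=0$. Note also that
\begin{equation}\label{incr}
J_{m+1}-J_m=q^{m+1}-\langle\Psi_{s,w}f_{m+1},f_{m+1}\rangle\in[-1,1].
\end{equation}

\smallskip
\emph{Step 2: the derivative at the contact point.} The function
\[
t\mapsto G_n(ts)-\tr(P_nT_{\Omega_{ts}})+\theta_n(ts)J_{ts}(P_n,\sqrt t\,w)-B_n(ts)
\]
vanishes at $t=1$ and is nonnegative in a right neighborhood, so its derivative at $1$ is nonnegative. If $\sigma$ is the symbol of $T$, then $\sigma(\cdot/\sqrt t)$ is that of $T_{\Omega_{ts}}+\theta\Psi_{ts,\sqrt tw}$. Hence Lemma \ref{dil} yields
\[
sB_n'\le(n+1)\Lambda_n-n\Lambda_{n+1}-R+s\theta_n'J_n,\qquad R:=(\mu_n-\mu_{n+1})x+(\mu_{n+1}-\mu_{n+2})y,
\]
where $x,y$ are the defects of $(P_n,f_{n+1})$. Now $s\theta_n'=\xi\theta+\eps p$ and $n(\theta-\theta_{n+1})=\xi\theta$. Expressing $\Lambda_n,\Lambda_{n+1}$ in terms of $\rho_n,\rho_{n+1}$ and using \eqref{barrier}, we find
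\[
R+n\rho_{n+1}<\eps pJ_n-\xi\theta(J_{n+1}-J_n).
\]
Since $|\xi|\theta\le\eps sp/2\le\eps np$, it follows that
\begin{equation}\label{key}
R+n\rho_{n+1}<\eps p\,\big(J_n+n|J_{n+1}-J_n|\big).
\end{equation}
In particular $\rho_{n+1}\le2\eps p$.

\smallskip
\emph{Step 3: two spectral gaps.} We show that
\begin{equation}\label{gaps}
\mu_m-\mu_{m+1}\ge p/4\qquad\text{for }m\in\{n,n+1\}.
\end{equation}
For a sequence $(c_k)$, write $\Delta_m[c_k]:=c_{m-1}-2c_m+c_{m+1}$. Since $\Delta_m[G_k]=-p_m\le-p/3$ and $\Delta_m[H_k]\le0$,
\[
\mu_m-\mu_{m+1}=-\Delta_m[S_k(T)]\ge p/3+\Delta_m[\Lambda_k].
\]
So it suffices to prove that $\Delta_m[\Lambda_k]\ge-C\eps p$ with $C$ absolute. We decompose
\[
\Lambda_k=\theta J_n+\rho_k-(\theta_k-\theta)(J_k-J_n)+\nu p_{k-1}+\beta s^2L^{-2}r_k,
\]
where
\[
\nu:=\frac{B_n-\theta J_n}p,\qquad r_k:=L^2p_{k-1}(b_k-b_n)=-p_{k-1}\big((k-n)^2+2(k-n)\xi\big).
\]
The first term is constant, and $\Delta_m[\rho_k]\ge-2\rho_m\ge-4\eps p$. For $|k-n|\le2$ the third term is $O(\eps p)$, by \eqref{incr} and $|\theta_k-\theta|\lesssim\theta(|\xi|+1)/s\lesssim\eps p$.

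As for the last two terms, $B_n-\theta J_n=G_n-\tr(P_nT_{\Omega_s})\ge0$, so that $0\le\nu\le\beta s^2$. From $p_k=sp_{k-1}/k$ we compute
\begin{gather*}
\Delta_m[p_{k-1}]=p_{m-1}\frac{(m-s)^2-m}{ms},\qquad\Delta_{n+1}[r_k]=p_n\Big(\frac{4(\xi+1)^2}{n+1}-2\Big),\\
\Delta_n[r_k]=p\Big(\frac{(\xi-1)(2\xi-1)}s+\frac{\xi(2\xi+1)}n-2\Big).
\end{gather*}
If $|\xi|>2\sqrt s$, all these numbers are positive, because $s$ is large and $n\le3s/2$. Otherwise $s<4L$ by \eqref{alt}, and the last two terms contribute at least $-C\beta(s+s^2L^{-2})p\ge-C'\eps^2p$. This proves \eqref{gaps}.

\smallskip
\emph{Step 4: conclusion.} By \eqref{gaps}, \eqref{key}, \eqref{incr} and Lemma \ref{rigid},
\[
\tfrac14p\,(x+y)\le R<C\eps p\,(x+y)
\]
with $C$ absolute. This is impossible if $C\eps\le1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L:=\max\{L_0,64,4(K+s)\}$, so that $L\lesssim K+s$. Apply \eqref{poisson} with $t=2L$. All the terms are nonnegative. By Chebyshev's inequality, the indices $j$ with $|j-(2L-s)|\le L/4$ carry total weight at least $1-32/L\ge1/2$. For these indices $|K+j-2L|\le L/2$, so Proposition \ref{core} gives
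\[
\eta_K(s)\gtrsim\frac{\As^2}L\gtrsim\frac{\As^2}{K+s},
\]
which is \eqref{quant}. Finally, $\As(\Omega)=0$ only for balls, and balls give equality in \eqref{iso}.
\end{proof}

\section{Optimality of the estimate}

From now on we use the coordinates $z=\sqrt{t/\pi}\,e^{i\vartheta}$, in which
\[
dA=\frac{dt\,d\vartheta}{2\pi},\qquad e_k(z)e^{-\pi|z|^2/2}=\sqrt{p_k(t)}\,e^{ik\vartheta}.
\]

\begin{proof}[Proof of Proposition \ref{sharp}]
For small $\eps>0$, the set $\Omega^\eps:=\{t<s+2\eps\cos2\vartheta\}$ has area $s$. The operator $T_{\Omega^\eps}$ depends smoothly on $\eps$ in norm, and
\[
\langle T_{\Omega^\eps}e_j,e_k\rangle=\frac1{2\pi}\int_0^{2\pi}e^{i(j-k)\vartheta}\int_0^{s+2\eps\cos2\vartheta}\sqrt{p_j(t)p_k(t)}\,dt\,d\vartheta .
\]
The coefficient of $\eps$ is $\sqrt{p_j(s)p_k(s)}$ if $|j-k|=2$, and zero otherwise. On the diagonal, the coefficient of $\eps^2$ is $p_j'(s)$. At $\eps=0$ the eigenvalues are simple, and those of $e_j$ and $e_{j+2}$ differ by $p_{j+1}+p_{j+2}$. Second order perturbation theory then gives, with $p_{-1}:=0$,
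\[
\lim_{\eps\to0}\frac{G_K(s)-S_K(T_{\Omega^\eps})}{\eps^2}=p_{K-1}-\sum_{j=K-2}^{K-1}\frac{p_jp_{j+2}}{p_{j+1}+p_{j+2}}=\frac{(K+1+2s)\,p_{K-1}}{(K+s)(K+1+s)}\le\frac{2\kappa_K(s)}{s^2}.
\]
Since $\Omega^\eps=-\Omega^\eps$, for every $w$ we have
\[
2|\Omega^\eps\triangle(\Omega^*+w)|\ge|(\Omega^*+w)\triangle(\Omega^*-w)|\ge|(\Omega^*+w)\triangle\Omega^*|,
\]
and therefore $|\Omega^\eps\triangle\Omega^*|\le3|\Omega^\eps\triangle(\Omega^*+w)|$. As $|\Omega^\eps\triangle\Omega^*|=4\eps/\pi$, we obtain $\As(\Omega^\eps)\asymp\eps/s$, and the claim follows.
\end{proof}

\section{Consequences of the main result}

\begin{proof}[Proof of Theorem \ref{systems}]
By Theorem \ref{main}, after a translation we may assume that $|\Omega\triangle\Omega^*|\lesssim s\sqrt{\delta/\kappa_K(s)}$. We have $\|P-\Pi\|_2^2=2(K-\tr(P\Pi))$ and $\lambda_K(\Omega^*)-\lambda_{K+1}(\Omega^*)=p_K(s)$. Using also $\tr(\Pi(T_\Omega-T_{\Omega^*}))\le0$, we get
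\[
\tfrac12p_K(s)\|P-\Pi\|_2^2\le\tr\big((\Pi-P)T_{\Omega^*}\big)=\delta+\tr\big(P(T_\Omega-T_{\Omega^*})\big)\le\delta+\|P-\Pi\|_2\,|\Omega\triangle\Omega^*| .
\]
Hence $\|P-\Pi\|_2\le C(K,s)\sqrt\delta$. Conversely, the configurations described in the statement clearly have $\delta=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{traces}]
(i) We use the following form of Karamata's inequality \cite[Proposition 3.5]{NRT}. Let $(x_k)$, $(y_k)$ be nonincreasing sequences in $(0,1)$ with the same finite sum, such that $\sum_{k\le K}x_k\le\sum_{k\le K}y_k$ for all $K$. Then $\sum\Phi(x_k)\le\sum\Phi(y_k)$ for convex $\Phi$. If the two series are equal and finite, and $\Phi$ is not affine on $(0,y_1]$, then the partial sums coincide for some $K$.

Take $x_k=\lambda_k(\Omega)$ and $y_k=\lambda_k(\Omega^*)$. By Theorem \ref{main}, the partial sums never coincide unless $\Omega$ is a ball. The statement on Schatten norms corresponds to $\Phi(t)=\pm t^p$.

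(ii) Let $c_k:=\lambda_k(\Omega^*)+\lambda_k(\Omega)$, so that $c_k-c_{k+1}\ge p_k(s)$. Summing by parts,
\[
\|T_{\Omega^*}\|_2^2-\|T_\Omega\|_2^2=\sum_{k\ge1}\big(G_k(s)-S_k(T_\Omega)\big)(c_k-c_{k+1})\gtrsim\As(\Omega)^2\sum_{k\ge1}\kappa_k(s)p_k(s).
\]
If $s\le1$, the first term of the last sum is $\gtrsim s^3$. If $s\ge1$, each term with $s\le k\le s+\sqrt s$ is $\gtrsim1$, by Stirling's formula.
\end{proof}

The order $\sqrt s$ in (ii) cannot be improved. If $\Omega$ is a square, its asymmetry is a positive constant, whereas
\[
\|T_{\Omega^*}\|_2^2-\|T_\Omega\|_2^2\le s-\|T_\Omega\|_2^2=\int_\Omega\int_{\C\setminus\Omega}e^{-\pi|z-w|^2}\,dA(z)\,dA(w)\lesssim\sqrt s .
\]

Finally, we extend to general symbols a result proved in \cite[Section 5]{NRT} for radial ones, by the same layer cake argument.

\begin{corollary}
Let $\sigma\in L^p(\C)$, $1\le p<\infty$, be nonnegative, and let $\sigma^*$ be its symmetric decreasing rearrangement. For every $K\ge1$ we have $S_K(T_\sigma)\le S_K(T_{\sigma^*})$, with equality if and only if $\sigma$ coincides almost everywhere with a translate of $\sigma^*$.
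\end{corollary}

\begin{proof}
If $P$ is an optimal projection for $T_\sigma$ and $\Pi$ is as in Theorem \ref{systems}, then
\[
S_K(T_\sigma)=\int_0^\infty\tr(PT_{\{\sigma>\ell\}})\,d\ell\le\int_0^\infty G_K(|\{\sigma>\ell\}|)\,d\ell=\tr(\Pi T_{\sigma^*})\le S_K(T_{\sigma^*}).
\]
Suppose that equality holds. By Theorem \ref{systems}, for almost every $\ell$ the set $\{\sigma>\ell\}$ is null, or is a ball whose center $w$ satisfies $u_P=u_\Pi(\cdot-w)$. This identity determines $w$, so the balls are concentric. The converse follows from translation invariance.
\end{proof}

\appendix
\section{Projections close to that of a ball}

Here $P$ is a projection of rank $n\ge2$, with matrix $P_{kj}=\langle Pe_j,e_k\rangle$, and $\Pi$ projects onto the span of $e_0,\dots,e_{n-1}$, so that $u_\Pi=G_n'(t)$. We set
\[
d_k:=|P_{kk}-\Pi_{kk}|,\qquad\omega_k:=\min\{|k-n+\tfrac12|,n\},\qquad I(P):=\sum_{k\ge0}\omega_kd_k .
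\]
Let $\psi:[0,\infty)\to[0,1]$ be decreasing, with $-\psi'\asymp1/n$ on $[0,2n]$. Since $\tr P=\tr\Pi$,
\begin{equation}\label{compare}
\tr\big((\Pi-P)\psi(N)\big)=\sum_{k\ge0}|\psi(k)-\psi(n-\tfrac12)|\,d_k\asymp\frac{I(P)}n .
\end{equation}
In particular, choosing $\psi(t)=q^{t+1}$,
\begin{equation}\label{JI}
J_s(P,w)\asymp\frac{I(\UU_w^*P\,\UU_w)}n\qquad\text{if }s/2\le n\le2s .
\end{equation}

In the next lemma the diagonal and off-diagonal blocks of $P-\Pi$ are treated separately, as is done for perturbations of a Fermi sea in \cite{FLLS}.

\begin{lemma}\label{husimi}
We have
\[
\|u_P-u_\Pi\|_{L^1}+\sqrt n\int_0^{2\pi}\sup_{t\ge n/4}|u_P-u_\Pi|\,d\vartheta\lesssim\sqrt{I(P)} .
\]
\end{lemma}

\begin{proof}
Write $u_P-u_\Pi=u_{\Gamma_+}-u_{\Gamma_-}+2\Re U$, where
\[
\Gamma_+=(1-\Pi)P(1-\Pi),\qquad\Gamma_-=\Pi(1-P)\Pi,\qquad U=\sum_{j<n\le k}P_{kj}\sqrt{p_j(t)p_k(t)}\,e^{i(k-j)\vartheta}.
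\]

The operators $\Gamma_\pm$ are nonnegative, with total trace $m:=\sum_kd_k\le2n$. At most $m/2$ indices satisfy $\omega_k<m/8$, and $d_k\le1$. Hence $I(P)\ge m^2/16$. For $F\in\Fock$, expanding in monomials gives $\int|F'-\pi\overline zF|^2e^{-\pi|z|^2}dA=\pi\|F\|^2$, so $\|\nabla u_{FF^*}\|_{L^1}\le2\sqrt\pi\|F\|^2$ by Cauchy--Schwarz. Thus $u_{\Gamma_\pm}$ and $\nabla u_{\Gamma_\pm}$ have $L^1$ norms $\lesssim m\lesssim\sqrt{I(P)}$. Integrating along rays from infinity, we also get
\[
\sqrt n\int_0^{2\pi}\sup_{t\ge n/4}u_{\Gamma_\pm}\,d\vartheta\lesssim\|\nabla u_{\Gamma_\pm}\|_{L^1}\lesssim\sqrt{I(P)}.
\]

We turn to $U$. Since $P^2=P$, we have $\sum_{k\ne j}|P_{kj}|^2=P_{jj}(1-P_{jj})\le d_j$ for every $j$. Consequently
\begin{equation}\label{off}
\sum_{j<n\le k}\min\{k-j,n\}|P_{kj}|^2\le\sum_{j<n\le k}(\omega_j+\omega_k)|P_{kj}|^2\le I(P).
\end{equation}
Let $W(t):=e^{(\sqrt t-\sqrt n)^2}$, so that $\int_0^\infty W^{-1}dt\lesssim\sqrt n$. Stirling's formula and the inequality $r-1-\log r\ge(\sqrt r-1)^2$ give $Wp_n\le n^{-1/2}$. For $j<n\le k$, unimodality of the Poisson law gives $p_jp_k\le p_n(p_j+p_k)$. Hence
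\[
\int_0^\infty Wp_jp_k\,dt\le\frac2{\sqrt n},\qquad\int_0^\infty\big|(\sqrt{p_jp_k})'\big|^2dt=\frac1{j+k-1}\int_0^\infty p_jp_k\,dt\lesssim n^{-3/2},
\]
where the equality is a computation with Gamma integrals. Each frequency $l=k-j$ occurs in at most $\min\{l,n\}$ terms of $U$. Parseval's identity, Cauchy--Schwarz and \eqref{off} therefore yield
\[
\int W|U|^2\,dA\lesssim n^{-1/2}I(P),\qquad\int|\partial_tU|^2\,dA\lesssim n^{-3/2}I(P).
\]
The first bound gives $\|U\|_{L^1}\lesssim\sqrt{I(P)}$. Since $\sup_t|U|^2\le2\int_0^\infty|U||\partial_tU|\,dt$, the two together give $\int\sup_t|U|^2\,d\vartheta\lesssim I(P)/n$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{plunge}]
By translation we may take $w=0$. Let $\ell:=G_n'(s)$, so that $\Omega^*=\{u_\Pi>\ell\}$. By Stirling's formula, $-G_n''(t)=p_{n-1}(t)\gtrsim s^{-1/2}$ for $|t-s|\le\sqrt s$. Hence
\begin{equation}\label{slope}
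|u_\Pi-\ell|\gtrsim\min\{1,|t-s|/\sqrt s\}\qquad\text{on }\C .
\end{equation}
The set $\Sigma:=\{u_P>\ell\}$ is bounded. By Lemma \ref{mono} and the concavity of $G_n$, we have $\int_\Sigma(u_P-\ell)\,dA\le G_n(|\Sigma|)-\ell|\Sigma|\le G_n(s)-\ell s$. Therefore
\begin{equation}\label{bath}
\delta:=G_n(s)-\tr(PT_\Omega)\ge\int_\Sigma(u_P-\ell)\,dA-\int_\Omega(u_P-\ell)\,dA=\int_{\Omega\triangle\Sigma}|u_P-\ell|\,dA .
\end{equation}

Let $Z_1:=\{|u_P-u_\Pi|\ge\frac12|u_\Pi-\ell|\}$. By \eqref{slope}, the part of $Z_1$ where $|t-s|>\sqrt s$ has area $\lesssim\|u_P-u_\Pi\|_{L^1}$. At the other points of $Z_1$ we have $|t-s|\lesssim\sqrt s\,\sup_{t\ge n/4}|u_P-u_\Pi|$, the supremum being taken on the same ray. By Lemma \ref{husimi} and \eqref{JI}, it follows that $|Z_1|^2\lesssim I(P)\lesssim sJ_s(P,0)$.

Outside $Z_1$, the functions $u_P-\ell$ and $u_\Pi-\ell$ have the same sign, and $|u_P-\ell|\ge\frac12|u_\Pi-\ell|$. Thus $Z_2:=(\Omega\triangle\Omega^*)\setminus Z_1$ is contained in $\Omega\triangle\Sigma$. On at least half of $Z_2$ we have $|t-s|\ge|Z_2|/4$. Since $|Z_2|\le2s$, \eqref{slope} and \eqref{bath} give
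\[
\delta\gtrsim|Z_2|\min\{1,|Z_2|/\sqrt s\}\gtrsim|Z_2|^2/s .
\]
Altogether, $s^2\As(\Omega)^2\le(|Z_1|+|Z_2|)^2\lesssim s(\delta+J_s(P,0))$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rigid}]
Let $\tau:=(x+y)/n$. The quantity to be estimated is at most $2n$, so we may assume that $\tau$ is smaller than a suitable absolute constant. We use the blocks in \eqref{blocks}. The identity $\|a^*F\|^2=\|aF\|^2+\|F\|^2$ and \eqref{flux} show that
\begin{equation}\label{normal}
\big|\|MF\|^2-\|M^*F\|^2\big|\le2n\|F\|^2,\qquad\big|\|DF\|^2-\|D^*F\|^2\big|\le2n\|F\|^2
\end{equation}
on the respective domains. Since $\UU_wa\,\UU_w^*=a-\sqrt\pi\,\overline w$, a translation amounts to subtracting one and the same scalar from $M$ and $D$. This does not affect $X$, $Y$ or \eqref{normal}.

\smallskip
\emph{Step 1: choice of a center.} On the Hilbert--Schmidt operators from $V$ to $V^\perp$, consider the closed operator $\LL Z:=ZM-DZ$. Its adjoint $\LL^*Z=ZM^*-D^*Z$ has the same domain, and $\LL$ is unaffected by translations. By \eqref{ccr}, $\LL Y=\LL^*X$.

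The mixed terms in $\|\LL W\|_2^2$ and $\|\LL^*W\|_2^2$ coincide. Hence, by \eqref{normal}, for $W$ in the domain,
\[
|\langle W,\LL^*X\rangle|=|\langle\LL W,X\rangle|\le\sqrt x\,\big(\|\LL^*W\|_2^2+4n\|W\|_2^2\big)^{1/2}.
\]
By the Riesz representation theorem there are $X',X''$, with $\|X'\|_2^2+\|X''\|_2^2\le x$, such that $\langle W,\LL^*X\rangle=\langle\LL^*W,X'\rangle+2\sqrt n\langle W,X''\rangle$ for all such $W$. Thus $X'$ is in the domain of $\LL$, and $\LL^*X=\LL X'+2\sqrt nX''$. The operator $Z:=Y-X'$ therefore satisfies
\[
\|Z-Y\|_2\le\sqrt{n\tau},\qquad\|\LL Z\|_2\le2n\sqrt\tau .
\]

Separate the largest singular value $\ell$ of $Z$, writing $Z=\ell\,hv^*+Z'$ with unit vectors $v\in V$, $h\in V^\perp$ and $Z'v=0$, $Z'^*h=0$. Note that $h=Zv/\ell$ is in the domain of $D$. Since $\ell hv^*$ is a best rank one approximation of $Z$, we have $\|Z'\|_2\le\|Z-gg^*Y\|_2\le2\sqrt{n\tau}$. Together with \eqref{flux}, this gives $\ell\ge\sqrt n/2$ and, after multiplying $g$ by a phase,
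\begin{equation}\label{rankone}
\|Y-\sqrt n\,hv^*\|_2\lesssim\sqrt{n\tau},\qquad\|g-h\|\lesssim\sqrt\tau .
\end{equation}
Both $\|Y(1-vv^*)\|_2^2$ and $\|(1-hh^*)Y\|_2^2$ are then $O(n\tau)$, so by \eqref{flux}
\begin{equation}\label{norms}
\|Yv\|^2=n+O(n\tau),\qquad\|Y^*h\|^2=n+O(n\tau).
\end{equation}

The statement of the lemma is translation invariant, so we may assume that $\langle Mv,v\rangle=0$. Then
\[
(\LL Z)v=Z'Mv-\ell Dh,\qquad(1-vv^*)(\LL Z)^*h=\ell M^*v-Z'^*D^*h .
\]
Let $\gamma:=\|M^*v\|+\|Dh\|$. These identities and \eqref{normal} give $\ell\gamma\le4n\sqrt\tau+2\sqrt{n\tau}\,(\gamma+2\sqrt{2n})$. For small $\tau$ we conclude that
\begin{equation}\label{center}
\|M^*v\|+\|Dh\|\lesssim\sqrt{n\tau}.
\end{equation}

\smallskip
\emph{Step 2: the penalty.} The function $\psi(t):=n\log\frac{t+n+1}{t+n}$ is convex, is admissible in \eqref{compare}, and satisfies $\tr(\Pi\psi(N))=n\log2$. The compression of $N$ to $V$ is $M^*M+X^*X$. Jensen's inequality in an eigenbasis of this compression, together with \eqref{ccr}, gives
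\[
\tr(P\psi(N))\ge n\log\frac{\det(MM^*+n+Y^*Y)}{\det(M^*M+n+X^*X)} .
\]
Let $\Theta:=MM^*+n$, which has the same determinant as $M^*M+n$. The denominator is at most $e^{x/n}\det\Theta$. By Cauchy--Schwarz, $\Theta^{-1}\ge vv^*/\langle\Theta v,v\rangle$, so the numerator is at least
\[
\big(1+\tr(Y\Theta^{-1}Y^*)\big)\det\Theta\ge\Big(1+\frac{\|Yv\|^2}{n+\|M^*v\|^2}\Big)\det\Theta=(2+O(\tau))\det\Theta,
\]
by \eqref{norms} and \eqref{center}. Hence $I(P)\lesssim n^2\tau$ by \eqref{compare}. By \eqref{JI} and the minimality of $w$,
\begin{equation}\label{Jbound}
J_s(P,w)\le J_s(P,0)\lesssim n\tau .
\end{equation}

\smallskip
\emph{Step 3: moving the center to $w$.} By \eqref{Jbound}, \eqref{JI} and Lemma \ref{husimi}, both $u_\Pi$ and $u_\Pi(\cdot-w)$ are at $L^1$ distance $O(n\sqrt\tau)$ from $u_P$. Integrating their difference over the half-plane of points closer to $0$ than to $w$, we get
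\[
n\sqrt\tau\gtrsim\int_{\{|\Re z|<|w|/2\}}u_\Pi\,dA\gtrsim\min\{|w|\sqrt n,n\},
\]
because $u_\Pi\ge1/2$ for $t\le n/2$, by Markov's inequality. As $\tau$ is small, $|w|\lesssim\sqrt{n\tau}$. Therefore \eqref{center} remains true, with a larger absolute constant, after the translation that takes $w$ to the origin. From now on $w=0$.

\smallskip
\emph{Step 4: the increment.} We have $ah=Y^*h+Dh$ and $a^*v=M^*v+Yv$, both sums being orthogonal. By \eqref{rankone}--\eqref{center},
\[
\|ah\|^2=n+O(n\tau),\qquad\|ah-\sqrt n\,v\|+\|a^*v-\sqrt n\,h\|\lesssim\sqrt{n\tau}.
\]
Let $h_k$, $v_k$ be the coordinates of $h$, $v$ in the basis $(e_k)$, with $v_{-1}:=0$. Then
\[
(k-n)h_k=\sqrt k\,\big(\sqrt k\,h_k-\sqrt n\,v_{k-1}\big)+\sqrt n\,\big(\sqrt k\,v_{k-1}-\sqrt n\,h_k\big),
\]
and the two brackets are coordinates of $ah-\sqrt nv$ and $a^*v-\sqrt nh$. Dividing by $\sqrt k+\sqrt n$, and recalling the value of $\|ah\|^2$, we obtain
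\begin{equation}\label{moments}
\sum_k(\sqrt k-\sqrt n)^2|h_k|^2\lesssim n\tau,\qquad\sum_k(k-n)|h_k|^2=O(n\tau).
\end{equation}
The function $\varphi(t):=q^{t+1}-q^{n+1}$ satisfies $\varphi(n)=0$, and $|\varphi|\le1$, $|\varphi'|\lesssim n^{-1}$, $|\varphi''|\lesssim n^{-2}$ on $[0,\infty)$. Hence
\[
\varphi(k)^2+|\varphi(k)-\varphi'(n)(k-n)|\lesssim\min\Big\{\frac{(k-n)^2}{n^2},\frac{|k-n|}n\Big\}\lesssim\frac{(\sqrt k-\sqrt n)^2}n .
\]
By \eqref{moments}, both $\|\varphi(N)h\|^2$ and $\langle\varphi(N)h,h\rangle$ are $O(\tau)$. Using \eqref{rankone}, we conclude that
\[
|\langle\varphi(N)g,g\rangle|\le|\langle\varphi(N)h,h\rangle|+2\|\varphi(N)h\|\,\|g-h\|+\|g-h\|^2\lesssim\tau .
\]
Since $\varphi(N)=\Psi_{s,0}-q^{n+1}$ and $n\tau=x+y$, this and \eqref{Jbound} prove the lemma.
\end{proof}

\end{document}
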